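# Cutoff on the giant component by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Lubetzky, Peres and Sly proved that simple random walk from a uniform vertex of the giant component of $\mathcal G(n,\lambda/n)$ mixes at time $(\nu\mathbf d)^{-1}\log n\pm(\log n)^{1/2+o(1)}$. We give a short proof that uses no truncated exploration, no structure theorem for the giant and no spectral gap. The main step is one second-moment computation, which shows that doubling the time squares the typical transition probability until equilibrium is reached. The proof also improves the error to $O_{\mathbb P}(\sqrt{\log n})$ and covers all supercritical degree distributions of finite variance.

## 1. Introduction

Let $P$ be the kernel of (non-lazy) simple random walk on a finite connected graph $\mathcal C$, with stationary law $\pi_{\mathcal C}$. Put
$$\Delta_x(t)=\|P^{\lfloor t\rfloor}(x,\cdot)-\pi_{\mathcal C}\|_{\rm TV},\qquad t^{(x)}_{\rm mix}(\varepsilon)=\min\{t:\Delta_x(t)<\varepsilon\}.$$

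Fix a nonnegative integer random variable $D$ with $0<\mathbb ED^2<\infty$. Define $Z$ by $\mathbb P(Z=k-1)=k\,\mathbb P(D=k)/\mathbb ED$, and assume $\mathbb EZ>1$. If $D$ is Poisson$(\lambda)$, so is $Z$.

On a Galton–Watson tree with offspring law $Z$, conditioned to be infinite, simple random walk $X$ converges to a ray $\xi=(\xi_k)$. Let $\mathrm{Harm}(x)$ be the probability, given the tree, that $x\in\xi$, and let $|x|$ be the depth of $x$. The speed and the dimension of harmonic measure are
$$\nu=\lim_{t\to\infty}\frac{|X_t|}t,\qquad \mathbf d=\lim_{k\to\infty}\frac{-\log \mathrm{Harm}(\xi_k)}k.\tag{1}$$
Write $h=\nu\mathbf d$ and $t_*=h^{-1}\log n$.

**Theorem.** *Let $G$ be either*

*(a) $\mathcal G(n,\lambda/n)$ with $\lambda>1$ fixed, and $D\sim\mathrm{Poisson}(\lambda)$; or*

*(b) a uniform graph whose degrees are $n$ independent copies of $D$, conditioned to have even sum.*

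*Let $v$ be a uniform vertex of the largest component $\mathcal C$. If $\omega\to\infty$ and $\omega=o(\sqrt{\log n})$, then, in probability,*
$$\Delta_v\big(t_*-\omega\sqrt{\log n}\big)\to1,\qquad \Delta_v\big(t_*+\omega\sqrt{\log n}\big)\to0 .$$
*Hence $t^{(v)}_{\rm mix}(\varepsilon)=(\nu\mathbf d)^{-1}\log n+O_{\mathbb P}(\sqrt{\log n})$ for every fixed $0<\varepsilon<1$.*

### Previous work

From the worst starting vertex, the mixing time in case (a) has order $\log^2n$ [FR, BKW].

The main theorem of Berestycki, Lubetzky, Peres and Sly [BLPS, Theorem 1] is case (a) with an error of at most $(\log n)^{1/2+o(1)}$ with high probability (w.h.p.). It follows from the statement above by taking $\omega=\log\log n$. Their Theorem 2 is case (b) under the extra assumption $\mathbb P(Z>\exp[(\log n)^{1/2-\delta}])=o(1/n)$. Its window is $\sqrt{\log n}\,(\log\log n)^3$, or of order $\sqrt{\log n}$ when all degrees are at least 3.

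Their proof has three parts.

1. It approximates harmonic measure locally, using a lemma of Grimmett and Kesten, and proves decay of correlations along $\xi$.
2. It explores a tree of $n^{1-o(1)}$ vertices, truncated by this approximation, and couples it with the graph.
3. It removes the traps of the giant using the structure theorem of [DLP], and finishes with expansion and a spectral gap.

I know of no other proof of their theorem. Later work on related models [BLP, HSS, SY] also combines a truncated exploration with a spectral gap. Dubail [Du] avoids the gap in a bounded-degree model, by means of a new concentration inequality for polynomials of a random permutation.

### What is new

The proof below uses none of these three parts. The graph is compared with the tree only on sets of about $n^{1/5}$ vertices, where the coupling is immediate. This determines the typical transition probability up to time $c\log n$, for a small $c$.

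A bounded number of applications of the doubling lemma (Lemma 5) then takes us all the way to equilibrium. To prove that lemma, we cut the trajectory near its middle at an edge crossed only once, and resample a sparse random set of edges.

The sharper window and the removal of the tail assumption are by-products.

### Inputs and credit

Besides textbook tools (the renewal theorem, the commute-time identity and the Efron–Stein inequality), we use three published facts.

* **(F1)** A supercritical Galton–Watson tree is a.s. transient when infinite [L]. The limits (1) exist a.s. and are constant [LPP1].
* **(F2)** Suppose the empirical degree law of a configuration model converges to that of $D$, and $\sum_x(\deg x)^2=O(n)$. Then the proportion of vertices in the largest component tends in probability to a positive constant. The proportion of edges in it tends to $\theta=1-\zeta^2$, where $\zeta$ is the extinction probability for $Z$ [JL, Theorem 2.3 and Remark 2.7].
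* **(F3)** Under the same assumptions, the configuration model is simple with probability bounded away from zero [J].

Regeneration on Galton–Watson trees is due to Kesten and to Lyons, Pemantle and Peres; see [LPP2, P]. Moment bounds for regeneration times are known [P]. For completeness we prove the one we need, by a renewal argument in the spirit of Kesten's.

Comparing entropy with hitting probabilities is the Green-metric idea of [BHM], and applying Efron–Stein to an almost additive quantity follows [MS]. Joining two half-trajectories by a random matching is standard for non-backtracking walks [LS, BHS, BLPS]. Holding back a few random edges is the classical sprinkling device.

## 2. The walk on the tree

Let $T$ be a tree with root $\rho$ in which every other vertex has $Z$ children, independently. The root has either $Z$ or $Z+1$ children; this section applies to both cases, with the same constants. Let $X$ be the walk from $\rho$. We write $P_T$ for probabilities given $T$, and $\mathbb P$ for the average over $T$.

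For $x\ne\rho$, let $\beta(x)$ be the probability, given $T$, that the walk from $x$ never hits the parent of $x$. It depends only on the subtree below $x$.

On any graph, let $e_s$ be the edge crossed at step $s$, from $X_{s-1}$ to $X_s$. Step $s$ is *fresh* if $e_s\notin\{e_1,\dots,e_{s-1}\}$. It is a *regeneration* if $e_s$ is crossed at no other step.

### Regenerations

Attach a parent to the root of a Galton–Watson tree, start the walk at the root, and kill it when it hits that parent. Call the joint law $\mathbf P$. By (F1), $b=\mathbf P(\text{never killed})=\mathbf E\beta$ is positive. Let $\mathbf P^*$ be $\mathbf P$ conditioned on never being killed.

At a fresh step the walk enters an unexplored Galton–Watson tree. This gives the following rule.

> **(R)** Condition on the walk up to a fresh step $s$, and on all of $T$ except what lies below $X_s$. Then $s$ is a regeneration with probability $b$. If it is, the subtree at $X_s$ and the rest of the walk have law $\mathbf P^*$.

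An infinite tree has infinitely many fresh steps. Trying again after each failure, we see that it a.s. has regenerations $\tau_0<\tau_1<\cdots$. A finite tree has none.

Put $x_i=X_{\tau_i}$. *Piece $i$* consists of the walk during $[\tau_i,\tau_{i+1}]$ and the subtree at $x_i$, with everything strictly below $x_{i+1}$ removed. If $s$ is a regeneration, the earlier ones can be read off from $X_0,\dots,X_s$. So (R) shows that, given $|T|=\infty$, the pieces are i.i.d.

Let $Y_i$ be the sum of $\log\deg x$ over the distinct vertices visited during $[\tau_i,\tau_{i+1})$. Then $(\tau_{i+1}-\tau_i,Y_i)$ has the law of the corresponding pair $(\tau,Y)$ for the first regeneration under $\mathbf P^*$.

**Lemma 1.** *$\mathbf E^*\tau^2<\infty$ and $\mathbf E^*Y^2<\infty$.*

*Proof.* Number the vertices $0,1,2,\dots$ in order of first visit. Let $K$ be the number given to $X_\tau$. We first show that $K$ has all moments.

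Let $V\le\infty$ count the vertices visited before killing, and put $g(z)=\sum_{j<\infty}\mathbf P(V=j)z^j$, so that $g(1)=1-b$. Under $\mathbf P^*$, the numbers of the vertices entered at regenerations form a renewal process with step $K$. By (R), $k$ is a renewal with probability $\mathbf P(V>k)\,b/b$. Hence
$$\frac1{1-\mathbf E^*z^K}=\sum_{k\ge0}\mathbf P(V>k)z^k=\frac{1-g(z)}{1-z},$$
which rearranges to
$$\sum_{k\ge0}\mathbf P^*(K>k)z^k=\frac1{1-g(z)}.\tag{2}$$

Suppose the walk steps to the first child of the root, visits more than $k$ vertices in its subtree, returns, steps to the second child and never comes back. Then $K>k$. Therefore
$$\mathbf P^*(K>k)\ge \mathbb E\big[(Z+1)^{-2};Z\ge2\big]\;\mathbf P(k<V<\infty).\tag{3}$$

Now assume $\mathbf E[V^\ell;V<\infty]<\infty$, which is true for $\ell=0$. Differentiating (2) $\ell$ times and letting $z\uparrow1$ gives $\sum_k k^\ell\,\mathbf P^*(K>k)<\infty$. By (3), $\mathbf E[V^{\ell+1};V<\infty]<\infty$. By induction, $K$ has all moments.

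The first $j$ vertices and the added parent form a tree with $j$ edges. By the commute-time identity on that tree, the walk leaves these $j$ vertices in mean time at most $2j^2$, from any starting point. By the Markov property, this exit time has $L^4$ norm $O(j^2)$. Since $\mathbf P^*\le\mathbf P/b$, the time needed to reach vertex $k$ has $L^4(\mathbf P^*)$ norm $O(k^3)$.

Under $\mathbf P$, each newly visited vertex has degree distributed as $Z+1$. So the sum of $\log\deg$ over the first $k$ vertices has $L^4(\mathbf P^*)$ norm $O(k)$. By Cauchy–Schwarz,
$$\mathbf E^*[\tau^2+Y^2]\le C\sum_kk^6\,\mathbf P^*(K=k)^{1/2}<\infty.\qquad\square$$

Put $r=1/\mathbf E^*\tau$. Since $\mathbf P^*(\tau=1)>0$, the renewal theorem gives, as $s\to\infty$,
$$\mathbf P^*(s\text{ is a regeneration})\to r,\qquad \mathbb P\big(s\text{ is a regeneration}\,\big|\,|T|=\infty\big)\to r.\tag{4}$$

### The typical transition probability

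**Lemma 2.** *We have $h>0$ and, given $|T|=\infty$,*
$$-\log P_T^t(\rho,X_t)=ht+O_{\mathbb P}(\sqrt t).$$

*Proof.* For $y$ in the subtree at $x$, let $F(x,y)$ be the probability, given $T$, that the walk from $x$ hits $y$ before the parent of $x$. Let $H(y)=F(\rho,y)$ be the probability of ever hitting $y$ from $\rho$. For $x,y,z$ in this order along a ray,
$$F(x,y)F(y,z)\le F(x,z)\le F(x,y)F(y,z)/\beta(y).\tag{5}$$
Indeed, the walk must pass through $y$, and the probability $f$ of ever hitting $z$ from $y$ satisfies $f\le F(y,z)+(1-\beta(y))f$.

*Hitting probabilities at regenerations.* Condition on $|T|=\infty$. Let $J_{ij}=-\log F(x_i,x_j)$, which is a function of pieces $i,\dots,j-1$. Let $B_j=-\log\beta(x_j)$. Under $\mathbf P^*$ the tree has density $\beta/b$ with respect to the Galton–Watson law, so $\mathbb Ee^{B_j}\le1/b$.

By (5), and by following the direct path from $x_i$ to $x_{i+1}$,
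$$0\le J_{ij}+J_{jk}-J_{ik}\le B_j,\qquad 0\le J_{i,i+1}\le Y_i .$$
Thus $\mathbb EJ_{0k}$ is subadditive and $\mathbb EJ_{0k}-\mathbb EB_0$ is superadditive. Hence $\mathbb EJ_{0k}=ak+O(1)$ for some constant $a$.

The variable $J_{0i}+J_{i+1,k}$ does not depend on piece $i$, and it differs from $J_{0k}$ by at most $Y_i+B_i+B_{i+1}$. The Efron–Stein inequality and Lemma 1 give $\operatorname{Var}J_{0k}=O(k)$. Using (5) once more,
$$-\log H(x_k)=ak+O_{\mathbb P}(\sqrt k).\tag{6}$$

*The constant.* By the law of large numbers, $|x_k|/k\to\ell$ for some $\ell\in[1,\infty)$, and $\tau_k/k\to1/r$. So $\nu=r\ell$. Also $x_k\in\xi$, and $H(x)\beta(x)\le\mathrm{Harm}(x)\le H(x)$. So (6) gives $\mathbf d=a/\ell$, and therefore $h=ar$.

Let $\beta_i$ be the largest value of $\beta$ among the children of $x_i$ off the path to $x_{i+1}$, or $0$ if there are none. Then $F(x_0,x_k)\le\prod_{i<k}(1-\beta_i/\deg x_i)$. The factors are i.i.d. and not a.s. equal to 1, so $a>0$.

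*Deterministic times.* Define $k(t)$ by $\tau_{k(t)}\le t<\tau_{k(t)+1}$. Lemma 1 gives $k(t)=rt+O_{\mathbb P}(\sqrt t)$ and $\max_{k\le t}Y_k=O_{\mathbb P}(\sqrt t)$. Moreover, $H(x_k)$ is nonincreasing in $k$, and
$$H(x_{k(t)})\,e^{-Y_{k(t)}}\le H(X_t)\le H(x_{k(t)}).$$
So (6) yields $-\log H(X_t)=ht+O_{\mathbb P}(\sqrt t)$.

*Transition probabilities.* Clearly $P_T^t(\rho,X_t)\le H(X_t)$. For the converse, drop the conditioning on $|T|=\infty$. At a given depth $j\ge1$, the events "hit $x$ and never return to its parent" are disjoint. Also $H(x)$ does not depend on the subtree below $x$. Hence
$$b\,\mathbb E\sum_{|x|=j}H(x)=\mathbb E\sum_{|x|=j}H(x)\beta(x)\le1 .$$
It follows that
$$\mathbb E\Big[\frac{H(X_t)}{P_T^t(\rho,X_t)};\,|T|=\infty\Big]\le\mathbb E\sum_{|x|\le t}H(x)\le1+\frac tb.$$
By Markov's inequality, the logarithm of this ratio is $O_{\mathbb P}(\log t)$. $\square$

## 3. Local estimates on the graph

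### Reduction to the configuration model

Let $n_k$ be the number of vertices of degree $k$. In both models, w.h.p.,
$$\sum_k(k+1)\Big|\frac{n_k}n-\mathbb P(D=k)\Big|\le n^{-1/4},\qquad\sum_x(\deg x)^2\le Cn.\tag{7}$$

In case (a), w.h.p. no degree exceeds $\log n$. Uniformly in $k$, we have $\mathbb En_k=n\mathbb P(D=k)+O(1)$, and $\operatorname{Var}n_k=O(n)$ by Efron–Stein. These facts give both bounds.

In case (b), the parity condition has probability bounded below and may be ignored. Bound the mean of $|n_k/n-\mathbb P(D=k)|$ by $\sqrt{\mathbb P(D=k)/n}$ for $k\le n^{1/3}$, and by $2\mathbb P(D=k)$ otherwise. By Cauchy–Schwarz and $\mathbb ED^2<\infty$, the first sum then has mean $O(n^{-1/3})$. The second bound is the law of large numbers.

Given its degrees, $G$ is the configuration model conditioned to be simple. By (F3), it suffices to prove the theorem in the following setting.

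**From now on, the degrees are deterministic and satisfy (7), and $G$ is formed by a uniform matching of the $N=\sum_x\deg x\asymp n$ half-edges.**

The walk leaves each vertex through a uniform half-edge. Ignore isolated vertices, put $\pi(x)=\deg x/N$, and take $X_0\sim\pi$. The walk is then stationary and reversible. By (F2), $\pi(\mathcal C)\to\theta$ in probability. We write $P_x$ for the law of the walk from $x$, given $G$.

From now on the root of $T$ has $Z+1$ children, so that $\mathbb P(|T|=\infty)=1-\zeta^2=\theta$.

**Lemma 3.** *Let $c=1/(6\log\mathbb EZ)$ and $u=O(\log n)$. The walks on $G$ and on $T$ can be coupled so that w.h.p. both of the following hold.*

* *The first $u$ steps, together with the edges at all vertices within distance $c\log n$ of the start, agree up to isomorphism.*
* *$X_0\in\mathcal C$ if and only if $|T|=\infty$.*

*Proof.* Reveal the neighbourhood and then the walk, pairing half-edges only when needed. On $T$ this reveals $O(n^{1/6})$ edges in expectation, so w.h.p. fewer than $n^{1/5}$.

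Draw $\lceil n^{1/5}\rceil+1$ independent uniform half-edges. Use the first to choose $X_0$ and the others as the successive partners, redrawing any that is unavailable. By (7), two of the draws share a vertex with probability $O(n^{2/5}\sum_x\pi(x)^2)=o(1)$. Also by (7), their degrees can be coupled with independent copies of $Z+1$, with total error $O(n^{1/5-1/4})$. This proves the first claim.

If $T$ is finite, then w.h.p. it has been revealed entirely, so $X_0\notin\mathcal C$. The events $\{X_0\in\mathcal C\}$ and $\{|T|=\infty\}$ both have probability $\theta+o(1)$, so the second claim follows. $\square$

Put $w=\lceil\sqrt{\log n}\rceil$. In a walk of $u$ steps, call step $s$ *single* if $e_s$ occurs only once among $e_1,\dots,e_u$. Let $\alpha_s(x)=P_x(\text{step }s\text{ is fresh})$.

**Lemma 4.** *Let $s,t\to\infty$ with $s,t=O(\log n)$.*

1. *If $t\le c\log n$, then, given $X_0\in\mathcal C$, we have $-\log P^t(X_0,X_t)=ht+O_{\mathbb P}(\sqrt t)$.*
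2. *Let $U$ count the single steps in $(t,t+w]$ of a walk of $2t+w$ steps. Then $\mathbb E[(r-U/w)_+;X_0\in\mathcal C]\to0$.*
3. *We have $b^2=\theta r$, and $\mathbb E\sum_{x\in\mathcal C}\pi(x)(\alpha_s(x)-b/\theta)^2\to0$.*

*Proof.* Part 1 follows from Lemmas 2 and 3.

For part 2, regenerations on $T$ are single steps. On an infinite tree, the wait for the first regeneration after $t$ is tight, by the renewal theorem. By the law of large numbers, $(t,t+w]$ then contains $(r+o_{\mathbb P}(1))w$ regenerations. Now apply Lemma 3.

For part 3, we use Lemma 3 to pass between $G$ and $T$ at a cost of $o(1)$. Let $E_s=\{e_1\notin\{e_2,\dots,e_s\}\}$. On $T$, rule (R) gives $\mathbb P(E_s)\to b$. On $G$, time reversal exchanges $E_s$ with $\{s\text{ is fresh}\}$. Hence $\mathbb P(s\text{ is fresh})\to b$.

On $T$, (R) and (4) give $b\,\mathbb P(s\text{ is fresh})\to\theta r$. So $b^2=\theta r$. A finite tree has only finitely many fresh steps, so also
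$$\mathbb E\sum_{x\in\mathcal C}\pi(x)\alpha_s(x)\to b.\tag{8}$$

Seen from its midpoint, a stationary walk of $2s$ steps on $G$ is a pair of independent walks of $s$ steps. Therefore, using time reversal again,
$$\begin{aligned}\mathbb E\sum_x\pi(x)\alpha_s(x)^2&=\mathbb P\big(E_s,\ e_{2s}\notin\{e_{s+1},\dots,e_{2s-1}\}\big)\\&\le\mathbb P(E_{2s},\ 2s\text{ is fresh})+2\,\mathbb P(E_s\setminus E_{2s}).\end{aligned}$$
The last term tends to zero. On $T$, (R) and (4) give
$$b\,\mathbb P(E_{2s},\ 2s\text{ is fresh})=\mathbb P(1\text{ and }2s\text{ are regenerations})\to br.$$
So the second moment is at most $r+o(1)=b^2/\theta+o(1)$. Expanding the square and using (8) and $\pi(\mathcal C)\to\theta$ proves part 3. $\square$

## 4. The doubling lemma

Let $p_t(x,y)=P^t(x,y)/\pi(y)$. This kernel is symmetric, and $\sum_y\pi(y)p_t(x,y)=1$. For random functions of two vertices, define
$$\langle f\rangle=\mathbb E\sum_{x,y\in\mathcal C}\pi(x)\pi(y)f(x,y),\qquad f\preceq g\iff\langle(f-g)_+\rangle\to0 .$$
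Since $\pi(\mathcal C)\to\theta$, mixing at time $t$ amounts to $p_t\preceq1/\theta$.

The relation $\preceq$ is transitive. By Jensen's inequality, it is preserved by conditional expectation given $G$. Also by Jensen, $\langle(p_t-L)_+\rangle$ is nonincreasing in $t$, because $p_{t+1}(x,\cdot)=Pp_t(x,\cdot)$.

**Lemma 5.** *Let $t\to\infty$ with $t=O(\log n)$, and let $L=L_n>0$ be deterministic. Then*
$$p_t\preceq L\quad\Longrightarrow\quad p_{2t+w}\preceq\frac1\theta+\frac{L^2\log^3n}n .$$

*Proof.* Put $u=2t+w$ and $\Lambda=rL^2(\log n)^3/n$. For $s\in(t,t+w]$, let
$$f_s(x,y)=P_x(X_u=y,\ \text{step }s\text{ is single})/\pi(y).$$
We will show that, uniformly in $s$,
$$f_s\preceq r/\theta+\Lambda.\tag{9}$$
This suffices. Indeed, $\sum_sf_s(x,y)=E_x[U;X_u=y]/\pi(y)$, so Lemma 4(2) gives $r\,p_u\preceq\frac1w\sum_sf_s$. Averaging (9) over $s$ and dividing by $r$ then proves the lemma.

Fix $s$, and put $s'=u+1-s$, which also lies in $(t,t+w]$.

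**Step 1: mark a few edges.** Mark a uniformly chosen set of $\lceil n/\log^2n\rceil$ edges of $G$. Let $S$ be the set of their half-edges, and put $M=|S|$ and $\delta=M/N\asymp\log^{-2}n$. Given $G$, an edge is marked with probability $\delta$, and two distinct edges are both marked with probability at most $\delta^2$.

Let $\mathcal F$ be the $\sigma$-field generated by the unmarked edges. It determines $S$. Given $\mathcal F$, the matching $\eta$ of $S$ is uniform.

Let $Q$ be the kernel of the walk killed when it uses a marked edge, and put $q_j(x,y)=Q^j(x,y)/\pi(y)$. Then $q_j$ is symmetric, $\mathcal F$-measurable and at most $p_j$. Writing $v_i$ for the vertex of half-edge $i$, define
$$A(x,y)=\frac1M\sum_{i\in S}q_{s-1}(x,v_i)\,q_{s'-1}(y,v_{\eta(i)}).$$
Splitting according to the half-edge used at step $s$ shows that
$$\delta\,\pi(y)A(x,y)=P_x\big(X_u=y,\text{ and }s\text{ is the only step up to }u\text{ along a marked edge}\big).$$
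If step $s$ of a given trajectory is single, it is the only marked step with probability at least $\delta-u\delta^2$. Hence $\mathbb E[A\mid G]\ge(1-u\delta)f_s$. Since $u\delta\to0$ and $\langle f_s\rangle\le1$,
$$f_s\preceq\mathbb E[A\mid G].\tag{10}$$

**Step 2: use the hypothesis.** For given $x,y$, put
$$\phi(i)=q_{s-1}(x,v_i)\wedge L,\qquad\psi(i)=q_{s'-1}(y,v_i)\wedge L,\qquad\hat A=\frac1M\sum_{i\in S}\phi(i)\psi(\eta(i)).$$
Then $0\le A-\hat A$, and this difference is at most
$$\frac1M\sum_{i\in S}\Big[\big(p_{s-1}(x,v_i)-L\big)_+\,p_{s'-1}(y,v_{\eta(i)})+p_{s-1}(x,v_i)\,\big(p_{s'-1}(y,v_{\eta(i)})-L\big)_+\Big].$$
Sum the first term against $\pi(y)$ and the second against $\pi(x)$. Given $G$, the vertex of a uniform element of $S$ has law $\pi$. Since $s-1\ge t$ and $s'-1\ge t$, we get $\langle A-\hat A\rangle\le2\langle(p_t-L)_+\rangle\to0$. Thus
$$A\preceq\hat A.\tag{11}$$

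**Step 3: resample the marked edges.** Let
$$m=\mathbb E[\hat A\mid\mathcal F]=\frac1{M(M-1)}\sum_{i\ne j}\phi(i)\psi(j).$$
Given $\mathcal F$, the variable $\hat A$ is a linear combination of the indicators $\mathbf 1\{\eta(i)=j\}$, indexed by unordered pairs, with coefficients in $[0,2L^2/M]$. Each indicator has mean $1/(M-1)$. The product of two distinct ones has mean at most $1/((M-1)(M-3))$. Since $m\le L^2$, for large $n$,
$$\operatorname{Var}(\hat A\mid\mathcal F)\le\frac{2L^2}Mm+\frac2{M-3}m^2\le\frac{5L^2}Mm .$$
Summing over all $x,y$, we have $\sum\pi(x)\pi(y)\hat A\le1$, and hence the same bound for $m$. The inequality $(z-\Lambda)_+\le z^2/\Lambda$ now gives
$$\langle(\hat A-m-\Lambda)_+\rangle\le\frac1\Lambda\sum_{x,y}\pi(x)\pi(y)\,\mathbb E(\hat A-m)^2\le\frac{5L^2}{M\Lambda}=O\Big(\frac1{\log n}\Big).$$
That is,
$$\hat A\preceq m+\Lambda.\tag{12}$$

**Step 4: bound the mean.** The first step along a marked edge is fresh. So, given $G$ and the marks,
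$$\frac1M\sum_{i\in S}\phi(i)\le\frac NM\sum_{i\in S}\frac{Q^{s-1}(x,v_i)}{\deg v_i}\le\frac1\delta\,P_x(s\text{ is fresh and }e_s\text{ is marked}).$$
The same bound holds for $\psi$, with $y$ and $s'$.

Take independent walks from $x$ and $y$, with edges $(e_j)$ and $(e'_j)$. Multiplying the two bounds and averaging over the marks gives
$$\mathbb E[m\mid G]\le\frac M{M-1}\Big(\alpha_s(x)\alpha_{s'}(y)+\frac1\delta\,(P_x\otimes P_y)(e_s=e'_{s'})\Big).$$
A stationary walk crosses a uniform edge at each step. So the last term contributes $O(1/(\delta N))=o(1)$ to $\langle\cdot\rangle$. Lemma 4(3) holds along every admissible sequence $s$, and therefore uniformly in $s\in(t,t+w]$. It gives
$$\mathbb E[m\mid G]\preceq(b/\theta)^2=r/\theta.\tag{13}$$

Combining (10)–(13),
$$f_s\preceq\mathbb E[A\mid G]\preceq\mathbb E[\hat A\mid G]\preceq\mathbb E[m\mid G]+\Lambda\preceq r/\theta+\Lambda.$$
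This is (9). $\square$

## 5. Proof of the theorem

For $x\in\mathcal C$ we have $1/|\mathcal C|\le(N/|\mathcal C|)\,\pi(x)$, and $N/|\mathcal C|$ is bounded w.h.p. by (F2). It is therefore enough to prove both limits for the starting point $X_0\sim\pi$, given $X_0\in\mathcal C$.

Fix an integer $k\ge1$ with $2^{-k}<ch$, and set
$$t_\pm=\big\lceil2^{-k}\big(t_*\pm\omega\sqrt{\log n}\big)\big\rceil .$$
For large $n$ we have $t_\pm\le c\log n$. So, given $X_0\in\mathcal C$, Lemma 4(1) gives
$$-\log P^{t_\pm}(X_0,X_{t_\pm})=2^{-k}\big(\log n\pm h\omega\sqrt{\log n}\big)+O_{\mathbb P}\big(\sqrt{\log n}\big).\tag{14}$$

**Lower bound.** Let $t=t_-$ and $u=2^kt\ge t_*-\omega\sqrt{\log n}$. By stationarity and (14),
$$P^u(X_0,X_u)\ge\prod_{i=0}^{2^k-1}P^{t}\big(X_{it},X_{(i+1)t}\big)=\frac1n\exp\Big(\big(h\omega+O_{\mathbb P}(1)\big)\sqrt{\log n}\Big).$$
On the other hand, $\pi_{\mathcal C}(X_u)=O_{\mathbb P}(1/n)$, because $\mathbb E\deg X_u=O(1)$ by (7). Since
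$$\Delta_x(u)=E_x\Big(1-\frac{\pi_{\mathcal C}(X_u)}{P^u(x,X_u)}\Big)_+,$$
we get $\Delta_{X_0}(u)\to1$ in probability. As $\Delta_x$ is nonincreasing, the first limit follows.

**Upper bound.** Define $\gamma>0$ by $\gamma^{2^k}=e^{-\sqrt{\log n}}/n$. By (14) and $p_t\le NP^t$,
$$\langle(p_{t_+}-n\gamma)_+\rangle\le\mathbb P\big(X_0\in\mathcal C,\ p_{t_+}(X_0,X_{t_+})>n\gamma\big)\to0 .$$
So $p_{t_+}\preceq n\gamma$.

Apply Lemma 5 $k$ times. After $i<k$ applications the bound is $n\gamma^{2^i}(\log n)^{O(1)}$; the term $1/\theta$ is absorbed because $n\gamma^{2^i}\to\infty$. The last application gives
$$p_u\preceq\frac1\theta+e^{-\sqrt{\log n}}(\log n)^{O(1)}=\frac1\theta+o(1)$$
at time
$$u=2^kt_++(2^k-1)w=t_*+(\omega+O(1))\sqrt{\log n}.$$
Since $\pi(\mathcal C)\to\theta$ in probability,
$$\mathbb E\big[\Delta_{X_0}(u);X_0\in\mathcal C\big]=\Big\langle\Big(p_u-\frac1{\pi(\mathcal C)}\Big)_+\Big\rangle\to0 .$$
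Running this argument with $\omega/2$ in place of $\omega$ absorbs the $O(1)$ and proves the second limit. $\blacksquare$
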